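# A short proof that strong quasipositivity of links is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel and Ren proved that strong quasipositivity of links is decidable. We give a short proof in which the algorithm compares two integers. It needs no enumeration of Seifert surfaces and no test for realizing dividing sets. The geometric step is the Iida–Suzuki theorem on equality in the Bennequin inequality. We prove that theorem in full, replacing its technical constructions with one elementary lemma about 1-forms.

## 1. Introduction

Links are oriented and lie in $S^3$. A *Seifert surface* is compact and oriented, has no closed components, and may be disconnected. Let $\chi(L)$ be the largest Euler characteristic of a Seifert surface of $L$.

A product of positive band generators in the braid group $B_n$ determines a Seifert surface: $n$ parallel discs, joined by one positive band for each factor. A surface isotopic to such a surface is *quasipositive*, and its boundary is *strongly quasipositive*. These notions are due to Rudolph.

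**Theorem 1.** *There is an algorithm that decides from a diagram whether a link $L$ is strongly quasipositive. More precisely, write $L$ as the closure of a braid with the least possible number $n$ of strands, and let $e$ be its exponent sum. Then $n$, $e$ and $\chi(L)$ are computable, and*
$$L\text{ is strongly quasipositive}\iff e-n=-\chi(L).$$

We deduce this from the following statement, proved in §§4–6. The inequality is Bennequin's [Be], and the equality case is due to Iida and Suzuki [IS].

**Theorem 2.** *Let $F$ be a Seifert surface with positively transverse boundary in $(S^3,\xi_{\rm std})$. Then $\operatorname{sl}(\partial F)\le-\chi(F)$. If equality holds, then $F$ is quasipositive.*

### Previous work

Decidability is the main theorem of Kegel and Ren [KR]. They list all Seifert surfaces of maximal Euler characteristic up to free isotopy, by a case analysis of the JSJ decomposition. They then test each surface with an algorithm extracted from Dynnikov and Prasolov's theory of rectangular diagrams of surfaces [DP2].

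The later preprint [IS] makes this list unnecessary. As §3 shows, together with known results on braids it makes the test unnecessary too. The work then lies in Theorem 2, whose proof in [IS] has four stages:

1. Cancel the negative singularities of a Morse–Smale characteristic foliation, following [EV], so that the negative region consists of annuli.
2. Realize a model near an annulus by an area-form extension argument, folding the surface first if necessary.
3. Construct three contact solid tori with a common boundary marking, together with replacement annuli, and apply the Honda–Kazez–Matić relation.
4. Apply a second genericity argument and Hayden's ribbon-flexibility lemma.

### What is new

Our proof of Theorem 2 simplifies that of [IS]. Its central idea, the use of the Honda–Kazez–Matić relation, is theirs, as is the preliminary fold.

The simplification is that one extension lemma (Lemma 3), proved by adding bump forms, supplies every construction. It gives the local model, excludes negative discs, builds the new solid tori, and makes a spine Legendrian. No singularities are cancelled. No replacement annulus is needed either: when a negative annulus is removed, the surface stays fixed and a one-line formula (Lemma 4) gives its new dividing set.

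We use no result of [KR], [IS] or [DP2]. Like [IS], and unlike [KR], we use the Heegaard Floer contact class. It appears once in the proof and not in the algorithm.

## 2. Quoted results

### Braids and algorithms

**(A1)** [DP1], [LM, Theorem 1.2]. Suppose two braids have the same closure, with $n$ and $n'$ strands and exponent sums $e$ and $e'$. If $n$ is minimal for that link, then $|e'-e|\le n'-n$.

**(A2)** The braid index of a link is computable from a diagram [It]. So is $\chi(L)$, by normal surface theory [Ha], [TW].

### Contact structures on $S^3$

Contact structures are positive and cooriented. One is *tight* if no embedded disc is tangent to it at every boundary point.

**(C1)** [Be]. The structure $\xi_{\rm std}$ is tight. The closure of a braid with $n$ strands and exponent sum $e$ has a positively transverse representative with $\operatorname{sl}=e-n$.

**(C2)** [El]. Every tight contact structure on $S^3$ is isotopic to $\xi_{\rm std}$.

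**(C3)** [BI, §2]. The *ribbon* of a Legendrian graph in $(S^3,\xi_{\rm std})$, obtained by thickening the graph along the contact planes, is a quasipositive surface.

### Convex surfaces

For a function $h$ and a 1-form $\beta$ on an oriented surface $S$, put
$$[h,\beta]=h\,d\beta+\beta\wedge dh .$$
The form $\beta+h\,dz$ on $S\times\mathbb R$ or $S\times S^1$ is a positive contact form exactly when $[h,\beta]>0$. In that case $0$ is a regular value of $h$. The bracket is linear in $\beta$, and for every function $g$,
$$[gh,g\beta]=g^2[h,\beta].\tag{1}$$

A *convex structure* on a Seifert surface $F$ consists of a tight contact form $\alpha$ on $S^3$ and a function $h$ on $F$ such that

- $\partial F$ is positively transverse to $\ker\alpha$;
- $h<0$ on $\partial F$;
- $[h,\beta]>0$, where $\beta=\alpha|_F$.

Write $\Gamma=\{h=0\}$ and $R_\pm=\{\pm h\ge0\}$. Convex structures can be transported by ambient isotopies. We use the following basic facts of Giroux [Gi]; see [EV, §2] for surfaces with transverse boundary.

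**(G1)** If $\partial F$ is positively transverse to a tight structure $\xi$, then after an isotopy of $F$ rel boundary there is a convex structure with $\ker\alpha=\xi$. It satisfies $\operatorname{sl}(\partial F)=\chi(R_-)-\chi(R_+)$.

**(G2)** Let $(\alpha,h)$ be a convex structure. Suppose $\beta'$ equals $\beta$ near $\partial F$ and $[h,\beta']>0$. Then there is a convex structure $(\alpha',h)$ with $\alpha'=\beta'+h\,dz$ on a thickening $F\times[-\delta,\delta]$ of $F=F\times\{0\}$.

### The contact class

Coefficients are in $\mathbb Z/2$.

**(H1)** [OS]. The class $c(\xi)\in\widehat{HF}(-S^3)$ is nonzero for $\xi_{\rm std}$ and zero if $\xi$ is not tight.

**(H2)** [HKM, Theorem 1.1]; see also [JZ]. Let $N\subset S^3$ be a solid torus. Fix a contact structure near $S^3\setminus\operatorname{int}N$ for which $\partial N$ is convex. There is a linear map from the sutured Floer homology of $-N$ to $\widehat{HF}(-S^3)$ that sends the contact class $EH(\xi|_N)$ to $c(\xi)$, for every extension $\xi$ over $N$.

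Mark points $t_1,t_2,t_3$ from left to right on the top of the boundary of a disc $D$, and $b_1,b_2,b_3$ from left to right on the bottom. Consider the systems of disjoint chords
$$\Delta_0=\{t_1b_1,\ t_2b_2,\ t_3b_3\},\qquad \Delta_1=\{t_1t_2,\ t_3b_1,\ b_2b_3\},\qquad \Delta_2=\{t_2t_3,\ t_1b_3,\ b_1b_2\}.$$

**(H3)** [HKM, §7], [Ma, §1.2]. For $i=0,1,2$, let $\xi_i=\ker(\eta_i+u_i\,d\theta)$ be $S^1$-invariant contact structures on $D\times S^1$ with $u_i^{-1}(0)=\Delta_i$. Suppose they agree near the boundary, and that the boundary is convex. Then
$$EH(\xi_0)+EH(\xi_1)+EH(\xi_2)=0.$$

## 3. Theorem 2 implies Theorem 1

By (C1), $L$ has a transverse representative with $\operatorname{sl}=e-n$. Apply Theorem 2 to a Seifert surface of it with Euler characteristic $\chi(L)$. We get $e-n\le-\chi(L)$, and equality implies that $L$ is strongly quasipositive.

Conversely, suppose $L$ bounds a quasipositive surface $F'$ with $n'$ discs and $e'$ bands. Then $L$ is the closure of an $n'$-braid with exponent sum $e'$. By (A1),
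$$-\chi(L)\le-\chi(F')=e'-n'\le e-n\le-\chi(L),$$
so equality holds throughout.

The algorithm first computes $n$ and $\chi(L)$ by (A2). It then searches through all sequences of Reidemeister moves until a closed $n$-braid diagram appears, and reads off $e$. Finally it compares $e-n$ with $-\chi(L)$. ∎

## 4. Two lemmas about forms

**Lemma 3 (extension).** *Let $S$ be a compact oriented surface and $h$ a function on $S$ with $0$ as a regular value. Let $K\supset\partial S$ be a closed set such that every component of $S\setminus K$ meets $h^{-1}(0)$. Suppose $\beta$ is a 1-form defined near $K$ with $[h,\beta]>0$. Then some 1-form $\beta'$ on $S$ equals $\beta$ near $K$ and satisfies $[h,\beta']>0$ everywhere.*

This is a relative version of a classical existence result of Lutz [Lu] and Giroux [Gi]. Its hypothesis is modelled on Honda's Legendrian realization principle [Ho].

*Proof.* Each point $p\in S\setminus K$ lies in the interior of an embedded arc in $S\setminus K$ that crosses $h^{-1}(0)$ exactly once, transversely. Thicken the arc to an open rectangle in $S\setminus K$, with oriented coordinates $(s,t)$ in which $h=gs$ for some function $g>0$.

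Choose bump functions $\rho(s),\sigma(t)\ge0$ with $s\rho'(s)\le0$, whose product is compactly supported in the rectangle and positive at $p$. Put $\omega_p=-g\rho\sigma\,dt$. By (1),
$$[h,\omega_p]=g^2(\rho-s\rho')\,\sigma\;ds\wedge dt .$$
This is nonnegative everywhere and positive at $p$.

Extend $\beta$ arbitrarily to $S$, keeping it unchanged near $K$. The set where $[h,\beta]\le0$ is compact and disjoint from $K$. Hence some finite sum $\omega$ of the forms $\omega_p$ has $[h,\omega]>0$ on this set. Take $\beta'=\beta+C\omega$ with $C$ large. ∎

**Lemma 4 (angle).** *Let $\beta=b(s)\,ds+u(s)\,d\theta$ on $J\times S^1$, where $J$ is an interval or a circle. Suppose $u=r\sin\varphi$, with $r(s)>0$ and $\varphi'(s)>0$. Then $[r\cos\varphi,\beta]>0$.*

*Proof.* For $h=r\cos\varphi$ we have
$$[h,\beta]=(hu'-uh')\,ds\wedge d\theta=r^2\varphi'\,ds\wedge d\theta .\qquad∎$$

Such $r$ and $\varphi$ exist whenever $u$ has zeros and all of them are simple. Choose an angle $\varphi$ with $\varphi'>0$ that passes through multiples of $\pi$ exactly at the zeros, with $\sin\varphi$ of the same sign as $u$. Then $r=u/\sin\varphi$ is smooth and positive.

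## 5. Adding and removing a negative annulus

Fix a convex structure on $F$. Call a closed set $X\subset\operatorname{int}F$ *non-isolating* if every component of $F\setminus X$ meets $\Gamma$.

Every component $F_0$ of $F$ meets $\Gamma$. Otherwise $h<0$ on $F_0$, and Stokes' theorem gives the contradiction
$$0<\int_{F_0}\frac{[h,\beta]}{h^2}=\int_{F_0}d(\beta/h)=\int_{\partial F_0}\beta/h<0 .$$
This has the following consequence.

**(∗)** *If $h>0$ on the frontier of $X$, then every component of $F\setminus X$ that meets $\partial F$ also meets $\Gamma$.*

Indeed, such a component either is a component of $F$ or contains points where $h$ has each sign.

**Lemma 5 (model).** *Let $A=[a,b]\times S^1\subset\operatorname{int}F$ be a non-isolating annulus, with oriented coordinates $(x,\theta)$. Suppose $h$ is a positive function times $\cos x$ near $A$. Then, without changing $R_\pm$, we can arrange that $h=\cos x$ on $A$ and*
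$$\alpha=\sin x\,d\theta+\cos x\,dz\quad\text{on }A\times[-\delta,\delta].\tag{2}$$

*Proof.* By (1), we may multiply $\alpha$ and $h$ by a common positive function so that $h=\cos x$ near $A$. We have $[\cos x,\sin x\,d\theta]=dx\wedge d\theta>0$. Apply Lemma 3 with $K=\partial F\cup A$, prescribing $\beta$ near $\partial F$ and $\sin x\,d\theta$ near $A$. Then apply (G2). ∎

**Corollary 6 (Giroux's criterion).** *A non-isolating circle in $\operatorname{int}F\setminus\Gamma$ does not bound a disc in $F$.*

*Proof.* Apply Lemma 5 to a thin annulus around the circle. Place the circle at $x=0$ or $x=\pi$, according to the sign of $h$. By (2), the contact planes are tangent to $F$ along the circle. A disc in $F$ bounded by it would contradict tightness. ∎

**Lemma 7.** *Let $A\subset\operatorname{int}F$ be a non-isolating annulus.*

(a) *If $h>0$ on $A$, there is a convex structure in which $R_-$ gains one component, an annulus in $A$ parallel to its core.*

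(b) *If $A$ is a regular neighbourhood of an annular component of $R_-$, there is a convex structure in which $R_-$ loses that component.*

*In both cases $R_-$ is unchanged outside $A$.*

*Proof.* Put $k=0$ in (a) and $k=1$ in (b). Apply Lemma 5 with $A=[-1,2\pi k+1]\times S^1$. The neighbourhood in (2) is $Q\times S^1$, where
$$Q=[-1,2\pi k+1]\times[-\delta,\delta]$$
has coordinates $(x,z)$ and orientation $dz\wedge dx$. On this neighbourhood
$$\alpha=\eta_0+u_0\,d\theta,\qquad \eta_0=\cos x\,dz,\qquad u_0=\sin x,$$
and $F$ is the horizontal arc $\{z=0\}$ times $S^1$. Shrink $Q$ slightly and round its corners to obtain a disc $D$. The zero set of $u_0$ in $D$ consists of $2k+1$ vertical chords.

*Counting negative annuli.* Let $\tilde\alpha$ be a tight contact form that equals $\alpha$ outside $D\times S^1$ and is $S^1$-invariant on $Q\times S^1$, say $\tilde\alpha=\eta+u\,d\theta$. Let $\ell\subset Q$ be an embedded arc that agrees with the horizontal arc outside $D$. Suppose $u|_\ell$ has $2m+1$ zeros, all simple. The surface
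$$\tilde F=(F\setminus A)\cup(\ell\times S^1)$$
is isotopic to $F$ by an isotopy supported in $Q\times S^1$.

Write $u|_\ell=r\sin\varphi$ as in Lemma 4, with $\varphi$ increasing from $-1$ to $2\pi m+1$. Near both ends take $r=1$ and $\varphi\equiv x \pmod{2\pi}$. Then $r\cos\varphi$ agrees with $h=\cos x$ near the ends, so it extends $h|_{F\setminus A}$ smoothly to $\tilde F$. By Lemma 4 this gives a convex structure on $\tilde F$. It has exactly $m$ negative annuli in $\ell\times S^1$, and we transport it back to $F$.

*Proof of (a).* Keep $\tilde\alpha=\alpha$, and take for $\ell$ a zigzag that crosses the single chord three times. Then $m=1$. This is the usual fold [Ho].

*Proof of (b).* The three vertical chords form $\Delta_0$. Each of $\Delta_1,\Delta_2$ consists of a diagonal, a chord with both ends at the top, and a chord with both ends at the bottom. Draw each system so that it agrees with $\Delta_0$ near $\partial D$ and crosses the horizontal arc exactly once, transversely.

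For $i=1,2$, choose a function $u_i$ on $D$ that equals $u_0$ near $\partial D$ and has $\Delta_i$ as its regular zero set. Lemma 3, with $S=D$ and $K=\partial D$, gives a form $\eta_i$ that equals $\eta_0$ near $\partial D$ and has $[u_i,\eta_i]>0$. Replace $\alpha$ by $\eta_i+u_i\,d\theta$ on $N=D\times S^1$. This gives contact forms $\alpha_1,\alpha_2$ on $S^3$.

The function $u_0$ has six simple zeros on $\partial D$. So $\partial N$ is convex by Lemma 4, with six dividing curves parallel to the $S^1$ factor. By (H2) and (H3),
$$c(\ker\alpha)=c(\ker\alpha_1)+c(\ker\alpha_2).$$
The left side is nonzero by (C2) and (H1). Hence one of $\alpha_1,\alpha_2$ has nonzero class, and is therefore tight. Take it as $\tilde\alpha$, and let $\ell$ be the horizontal arc. Then $m=0$. ∎

## 6. Proof of Theorem 2

Give $F$ a convex structure by (G1).

**Step 1: the inequality.** Suppose a component of $R_-$ is a disc. It is not a whole component of $F$, so it lies in $\operatorname{int}F$. A circle just outside it is non-isolating by (∗) and bounds a disc, contrary to Corollary 6.

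Thus every component of $R_-$ has nonpositive Euler characteristic. Since $\chi(F)=\chi(R_+)+\chi(R_-)$, (G1) gives
$$\operatorname{sl}(\partial F)+\chi(F)=2\chi(R_-)\le0 .$$

From now on assume equality. Then every component of $R_-$ is an annulus. None is a whole component of $F$, so each is either a collar of a boundary circle or lies in $\operatorname{int}F$.

**Step 2: removing the interior annuli.** Consider all convex structures on $F$ for which $R_-$ is a union of annuli. Choose one with the fewest components of $R_+$ and, subject to that, the fewest components of $R_-$. Suppose $R_-$ has an interior annulus, and let $A$ be a regular neighbourhood of it.

If $A$ is non-isolating, Lemma 7(b) removes this component of $R_-$ without increasing the number of components of $R_+$. This contradicts our choice.

Otherwise some component $P$ of $F\setminus A$ misses $\Gamma$. By (∗), $P$ also misses $\partial F$. Since $F$ has no closed components, $A$ separates $P$ from $\partial F$, and $P$ is the only such component. Thus $\overline P$ has one boundary circle, and $h>0$ on $\overline P$.

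The core of the negative annulus is non-isolating, because there is a curve of $\Gamma$ on each side of it. By Corollary 6, $\overline P$ is not a disc. So $P$ contains a nonseparating circle, and a thin annulus around that circle is non-isolating by (∗).

Apply Lemma 7(a) to this thin annulus. The number of components of $R_+$ is unchanged, because the circle is nonseparating. Now $P$ meets $\Gamma$, so $A$ is non-isolating. Apply Lemma 7(b) to $A$. Since $A$ separates, this merges two distinct components of $R_+$, again contradicting our choice.

Hence $R_-$ consists only of boundary collars.

**Step 3: a Legendrian spine.** Choose a disc-and-band decomposition of $F$ whose core graph $\Lambda$ lies in $\{h>0\}$. Near $\Lambda$ take the usual Liouville form $\lambda$, with a source in each disc and a saddle in each band. Thus $d\lambda>0$, and $\lambda$ vanishes on vectors tangent to $\Lambda$. By (1),
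$$[h,h\lambda]=h^2\,d\lambda>0 .$$

Every component of $F\setminus\Lambda$ meets $\partial F$, so $\Lambda$ is non-isolating by (∗). Apply Lemma 3 with $K=\partial F\cup\Lambda$, prescribing $\beta$ near $\partial F$ and $h\lambda$ near $\Lambda$. Then apply (G2).

We obtain a tight contact structure in which $\Lambda$ is Legendrian. Along $\Lambda$, the field $\partial_z$ is positively transverse both to $F$ and to the contact planes. Sliding along $\partial_z$ therefore isotopes the ribbon of $\Lambda$, with its orientation, onto a regular neighbourhood of $\Lambda$ in $F$. That neighbourhood is isotopic to $F$. By (C2) and (C3), $F$ is quasipositive. ∎
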